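\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\diver}{div}
\title[A short proof of the Obukhov-Corrsin-Yaglom law]{A short proof of the
Obukhov-Corrsin-Yaglom law for a kinematic model of turbulence}
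\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of De Lellis's Obukhov-Corrsin-Yaglom law
for the kinematic model of \cite{JMDSE}. For small Kubo number, a scalar advected
by the random $C^\alpha$ field of the model is bounded in mean square in
$L^2_tH^\gamma_x$ for $\alpha+2\gamma<1$, uniformly in the diffusivity. The
argument also reaches the critical exponent on the Besov scale, gives a threshold
for the Kubo number which does not depend on $\gamma$, and needs no monotonicity
of the structure tensor. It estimates the flux of scalar variance through one
length scale at a time, using correctors transported by the coarser scales of
the velocity.
\end{abstract}
\maketitle

\section{Introduction}

According to Obukhov, Corrsin and Yaglom \cite{Obukhov,Corrsin,Yaglom}, a scalar
stirred by a turbulent velocity with increments of size $|z|^\alpha$ should have
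increments of size $|z|^{(1-\alpha)/2}$, however small its diffusivity; see
\cite{FGV} for the physical background. Regularity bounds which are uniform in
the diffusivity are known for Kraichnan's white-in-time model
\cite{Kraichnan,GGM,DGP,Rowan}, for some deterministic fields
\cite{CCS,HCR,BSW}, and for some random fields with memory \cite{ABK,LP}.

This note concerns the random field of \cite{JMDSE}, in which small eddies are
carried by larger ones. Fefferman and Mayboroda \cite{FM} proved Richardson
dispersion and anomalous dissipation for it. Using their estimates, De Lellis
\cite{DL} proved the Obukhov--Corrsin bound in every subcritical Sobolev space.
We give a simpler proof of his theorem, in a somewhat stronger form. No result
of \cite{DL} or \cite{FM} is assumed.

\subsection{The kinematic model}
The model is that of \cite[Section 1.1]{DL}. Functions on $\T^d=\R^d/\Z^d$ are
identified with periodic functions on $\R^d$. Let $d\ge2$, $\alpha\in(0,1)$ and
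$\beta=1-\alpha$. Let $\psi\in C^4(\R^d)$ be a nonzero radial function which
vanishes for $|x|\ge1/8$. For each pair $\nu=(p,q)$ with $1\le p<q\le d$, the
wavelet
\[
 W^\nu=\partial_p\psi\,e_q-\partial_q\psi\,e_p
\]
is a divergence-free field of class $C^3$. The structure tensor is
\[
 D(z)=\sum_\nu\int_{\R^d}\bigl[W^\nu(y)-W^\nu(y-z)\bigr]^{\otimes2}\dd y .
\]
Given a Kubo number $\kappa\in(0,1]$, the length, amplitude, strain and lifetime
of scale $b=0,1,2,\dots$ are
\[
 \ell_b=2^{-b},\qquad A_b=\ell_b^\alpha,\qquad \lambda_b=\ell_b^{-\beta},\qquad
 \tau_b=\kappa2^{-\lceil\beta b\rceil}.
\]
Thus $A_b=\lambda_b\ell_b$ and $\kappa/2<\tau_b\lambda_b\le\kappa$. Put
$T=\kappa\lceil\kappa^{-1}\rceil\in[1,2]$. The intervals
$I_{bk}=[k\tau_b,(k+1)\tau_b)$, $0\le k<T/\tau_b$, form a partition of $[0,T)$
which refines the partitions of all coarser scales.

We call $(b,k)$ a \emph{generation}. Each generation has its own shift $\xi$,
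uniformly distributed in $[0,\ell_b)^d$, and its own coefficients $\eta_i^\nu$,
$i\in(\Z/2^b\Z)^d$. The coefficients have mean zero and variance $\sigma^2>0$,
and take values in $[-M,M]$. The shifts and coefficients of all generations are
the coordinates of a product probability space, and so are independent. With
$u_{<b}=\sum_{a<b}u_a$, the field of scale $b$ is defined for $t\in I_{bk}$ by
\[
 u_b(x,t)=A_b\sum_{i\in\Z^d}\sum_\nu\eta_i^\nu\,
 W^\nu\Bigl(\frac{x-P_i(t)}{\ell_b}\Bigr),\qquad
 P_i'(t)=u_{<b}(P_i(t),t),\quad P_i(k\tau_b)=\ell_bi+\xi .
\]
The velocity is $u=\sum_{b\ge0}u_b$, denoted $u^{(\infty)}$ in \cite{DL}. For
small $\kappa$ the series converges uniformly by Lemma~\ref{lem:fields}, so $u$
is bounded and divergence-free.

\subsection{Main theorem}
Given $\mu>0$ and a deterministic $\theta_0\in L^2(\T^d)$, consider
\begin{equation}\label{eq:PDE}
 \partial_t\theta+u\cdot\nabla\theta=\mu\Delta\theta,\qquad\theta(0)=\theta_0 .
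\end{equation}
By Lions's theorem \cite[Theorem 10.9]{Brezis}, for any bounded divergence-free
drift this problem has exactly one solution in the energy class
$L^2(0,T;H^1)\cap H^1(0,T;H^{-1})\subset C([0,T];L^2)$. Testing with $\theta$ gives
\begin{equation}\label{eq:energy}
 \norm{\theta(t)}_2^2+2\mu\int_0^t\norm{\nabla\theta}_2^2\dd s=\norm{\theta_0}_2^2 .
\end{equation}
We use the norm
$\norm f_{H^\gamma}^2=\sum_{m\in\Z^d}(1+4\pi^2|m|^2)^\gamma|\widehat f(m)|^2$.

\begin{theorem}\label{thm:main}
There are $\kappa_0>0$ and $C<\infty$, depending only on $d,\alpha,\psi,M,\sigma$,
with the following property. If $0<\kappa\le\kappa_0$, $\mu>0$ and
$\theta_0\in L^2(\T^d)$, the solution of \eqref{eq:PDE} satisfies
\begin{equation}\label{eq:besov}
 \E\int_0^1\norm{\theta(\cdot+z,t)-\theta(\cdot,t)}_2^2\dd t
 \le\frac C\kappa\,|z|^{1-\alpha}\norm{\theta_0}_2^2\qquad(z\in\R^d),
\end{equation}
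and, for every $0<\gamma<\frac{1-\alpha}2$,
\begin{equation}\label{eq:sobolev}
 \E\int_0^1\norm{\theta(t)}_{H^\gamma}^2\dd t
 \le\frac{C}{\kappa\,(1-\alpha-2\gamma)}\norm{\theta_0}_2^2 .
\end{equation}
\end{theorem}

Estimate \eqref{eq:sobolev} contains \cite[Theorem 1.1]{DL}. In that paper the
threshold for $\kappa$ depends on $\gamma$, and the longitudinal part of $D$ is
assumed to be nondecreasing. We need neither restriction, but we still need
$\kappa$ to be small.

\subsection{Attribution and AI declaration}
Several ideas below come from earlier work. The overall scheme is that of
\cite{FM,DL}: expand twice, average over a newborn generation, and keep only
about $|\log\kappa|$ scales. It is an instance of the perturbed test function
method \cite{PSV,Kushner}, which was applied to scalars in Ornstein--Uhlenbeck
flows in \cite{Fannjiang,LP}. The two elementary lemmas of
Section~\ref{sec:fields} are essentially in \cite{FM}. Choosing the test function
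by a radial ODE adapted to the covariance is the idea of \cite{DL}, inspired by
\cite{DGP}. The introduction of \cite{DGP} also explains, for the Kraichnan
model, how the flux through spheres leads to a critical Besov bound. Following
each scale along the flow of the coarser ones is a device of Armstrong and Vicol
\cite{AV}. The changes which shorten the proof are listed in the next section.

This note was written by an AI system (Claude, Anthropic).

\section{Plan of the paper}\label{sec:plan}

From now on $c$ and $C$ denote positive constants depending only on
$d,\alpha,\psi,M,\sigma$, and $O(F)$ is a quantity bounded in absolute value by
$CF$. We fix $\mu$ and $\theta_0$. Both sides of \eqref{eq:besov} and
\eqref{eq:sobolev} split into real and imaginary parts, so we take $\theta_0$
real. We write $\delta f(x,z)=f(x+z)-f(x)$.

\begin{definition}[Structure function]
For $z\in\R^d$ set
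\[
 S(z)=\E\int_0^T\!\!\int_{\T^d}|\delta\theta(x,z,t)|^2\dd x\dd t,\qquad
 X=\sup_{z\ne0}\frac{S(z)}{|z|^\beta}.
\]
\end{definition}

By \eqref{eq:energy},
\begin{equation}\label{eq:apriori}
 S(z)\le\min\bigl(8,\,|z|^2/\mu\bigr)\norm{\theta_0}_2^2,
\end{equation}
so $X$ is finite. We will show that $X$ is at most
$C\kappa^{-1}\norm{\theta_0}_2^2$ plus a small multiple of itself. For small
$\kappa$ the separation of two particles behaves like a diffusion, with the
following diffusion matrix.

\begin{definition}[Eddy diffusivity]
Set $\Sigma_b(z)=\frac12\sigma^2A_b^2D(z/\ell_b)$ and
$\cD=\sum_{b\ge0}\tau_b\Sigma_b$.
\end{definition}

Fix a nonnegative $\chi\in C_c^\infty((\frac12,1))$ which equals $1$ on
$[\frac58,\frac78]$. The weight
\[
 \omega_r(z)=r^{-1}|z|^{1-d}\chi(|z|/r)
\]
is supported in a shell of radius comparable to $r$, and its integral does not
depend on $r$. Our test function compares two consecutive shells.

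\begin{lemma}[The test function]\label{lem:g}
Let $r=\ell_n$ with $n\ge1$. There is a radial $g\in C^3(\R^d)$, constant for
$|z|\le r/4$ and zero for $|z|\ge r$, such that
\[
 |\nabla^qg|\le Cr^{-q}\quad(0\le q\le3),\qquad
 \diver(\cD\nabla g)=\kappa r^{d-\beta}(\omega_r-\omega_{r/2}).
\]
\end{lemma}

The main step is the following estimate, in which $\kappa_*$ is the constant of
Lemma~\ref{lem:fields}.

\begin{proposition}[Flux through one scale]\label{prop:flux}
If $\kappa\le\kappa_*$ and $r,g$ are as in Lemma~\ref{lem:g}, then
\[
 r^{-d}\Bigl|\int_{\R^d}S\,\diver(\cD\nabla g)\dd z\Bigr|
 \le C\norm{\theta_0}_2^2+C\kappa^2|\log\kappa|^2X .
\]
\end{proposition}

Theorem~\ref{thm:main} follows by summing over dyadic shells. The proof differs
from that of \cite{DL} in three ways.
\begin{enumerate}
\item The test function is regular and lives at one scale, and the errors are
absorbed in the supremum $X$. There is no singular kernel to regularize, and no
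sign condition is needed.
\item We use the equation for $|\delta\theta|^2$, in which every diffusive term
is bounded directly by \eqref{eq:energy}. Hence we work with the full field and
with $L^2$ data throughout, and no cutoff depends on $\mu$.
\item The corrector of scale $b$ is transported exactly by $u_{<b}$, so it
interacts only with scales $a\ge b$. One averaging formula, used twice, then
replaces the calculus in the wavelet centers, the iterated material derivative
estimates and the sampling lemma of \cite{DL}.
\end{enumerate}

Section~\ref{sec:fields} collects the properties of the velocity, and
Section~\ref{sec:g} proves Lemma~\ref{lem:g}. The balance for increments is in
Section~\ref{sec:balance} and the averaging formula is in
Section~\ref{sec:correctors}. Section~\ref{sec:flux} proves
Proposition~\ref{prop:flux}, and Section~\ref{sec:end} deduces the theorem.

\section{Bounds and averages for one generation}\label{sec:fields}

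Inside each interval $I_{bk}$ write $\dot u_b=(\partial_t+u_{<b}\cdot\nabla)u_b$.

\begin{lemma}\label{lem:fields}
There is $\kappa_*\in(0,\frac12]$, depending only on $d,\alpha,\psi,M$, such that
for $\kappa\le\kappa_*$ every realization satisfies
\begin{align}
 |\nabla^qu_b|&\le C\lambda_b\ell_b^{1-q}&&(0\le q\le3),\label{eq:ub}\\
 |\nabla^qu_{<b}|&\le C\lambda_b\ell_b^{1-q}&&(1\le q\le3),\label{eq:coarse}\\
 |\nabla^q\dot u_b|&\le C\lambda_b^2\ell_b^{1-q}&&(0\le q\le2).\label{eq:sweep}
\end{align}
Moreover, the difference $z(\cdot)$ of any two trajectories of $u_{<b}$ in $\R^d$
satisfies
\begin{equation}\label{eq:separation}
 |z(s)-z(t)|\le\min\bigl(C\kappa,\tfrac12\bigr)\,|z(t)|\qquad(s,t\in I_{bk}).
\end{equation}
\end{lemma}

\begin{proof}
We show by induction on $b$ that the centers of scale $b$ stay at mutual distance
at least $\ell_b/2$. Suppose this holds for all $a<b$. Then the wavelets of each
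such scale have disjoint supports, which gives \eqref{eq:ub} for $u_a$ with a
constant $C_0=C_0(d,\psi,M)$. Summing over $a<b$ gives \eqref{eq:coarse} with
constant $C_1=C_0/(2^\beta-1)$. Since $\tau_b\lambda_b\le\kappa$, Gronwall's
inequality yields $|z(s)-z(t)|\le(e^{C_1\kappa}-1)|z(t)|$. This is
\eqref{eq:separation} if $e^{C_1\kappa_*}\le\frac32$. The centers of scale $b$ are
trajectories of $u_{<b}$ which start at mutual distance at least $\ell_b$, so the
induction is complete.

Within distance $\ell_b/4$ of a center $P_i$ we have
$\dot u_b=[u_{<b}(x)-u_{<b}(P_i)]\cdot\nabla u_b$, and elsewhere $\dot u_b=0$. By
\eqref{eq:coarse}, the derivatives of order $q\le2$ of the bracket are
$O(\lambda_b\ell_b^{1-q})$ on that ball, including for $q=0$. Together with
\eqref{eq:ub} this proves \eqref{eq:sweep}.
\end{proof}

We assume $\kappa\le\kappa_*$ from now on. Each $u_b$ depends continuously on
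finitely many random variables. The energy estimate for the difference of two
solutions shows that $\theta$, as an element of $C_tL^2\cap L^2_tH^1$, depends
continuously on the drift in the uniform norm. Hence $\theta$ is measurable.

Let $\E_{bk}$ denote integration over the shift and coefficients of generation
$(b,k)$, with all other variables fixed. By construction, the fields $u_a$ with
$a<b$ do not involve this generation, and neither does the restriction of $u$ to
$[0,k\tau_b)$. By uniqueness,
\begin{equation}\label{eq:past}
 \theta(k\tau_b)\text{ does not depend on the variables of generation }(b,k).
\end{equation}

\begin{lemma}\label{lem:average}
Let $t\in I_{bk}$. Then $\E_{bk}u_b(x,t)=0$, the matrix
$\E_{bk}[u_b(x,t)\otimes u_b(x',t)]$ is a function of $x'-x$ alone, and
\[
 \E_{bk}\bigl[\delta u_b(x,z,t)^{\otimes2}\bigr]=2\Sigma_b(z)\qquad(|z|\le\tfrac12).
\]
\end{lemma}

\begin{proof}
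The centers do not depend on the coefficients of their own generation, so the
first claim holds because the coefficients are centered. Put
$W_b^\nu(x)=\sum_{m\in\Z^d}W^\nu((x+m)/\ell_b)$, and let $\Psi$ be the flow of
$u_{<b}$ from time $k\tau_b$ to time $t$. It preserves the measure of $\T^d$ and
does not depend on generation $(b,k)$. We average first over the coefficients and
then over $\xi$. As $i$ and $\xi$ vary, the points $\ell_bi+\xi$ cover $\T^d$
exactly once. Therefore
\begin{align*}
 \E_{bk}[u_b(x)\otimes u_b(x')]
 &=\sigma^2A_b^2\ell_b^{-d}\sum_\nu\int_{\T^d}
   W_b^\nu(x-\Psi(y))\otimes W_b^\nu(x'-\Psi(y))\dd y\\
 &=\sigma^2A_b^2\sum_\nu\sum_{m\in\Z^d}\int_{\R^d}
   W^\nu(y)\otimes W^\nu\Bigl(y+\frac{x'-x+m}{\ell_b}\Bigr)\dd y .
\end{align*}
If $|x'-x|\le\frac12$, only $m=0$ contributes. Expanding $\delta u_b^{\otimes2}$
gives the last claim.
\end{proof}

\section{The eddy diffusivity and the test function}\label{sec:g}

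Until the end of Section~\ref{sec:flux} we fix $r=\ell_n$ with $n\ge1$. The rate
at which scale $b$ changes a separation of size $r$ is measured by
\begin{equation}\label{eq:rho}
 \rho_b=\min(\lambda_b,A_b/r)\le r^{-\beta}2^{-\alpha\beta|b-n|}.
\end{equation}
The inequality holds because $r^\beta\rho_b$ equals $2^{-\beta(n-b)}$ for $b\le n$
and $2^{-\alpha(b-n)}$ for $b\ge n$.

\begin{proof}[Proof of Lemma~\ref{lem:g}]
With $v=\nabla\psi(y)-\nabla\psi(y-z)$, summation over $\nu$ gives
\[
 D(z)=\int_{\R^d}\bigl(|v|^2\Id-v\otimes v\bigr)\dd y .
\]
Since $\psi$ is radial, $D(Oz)=OD(z)O^T$ for all orthogonal $O$. Hence $z$ is an
eigenvector of $D(z)$, and $\cD(z)z=\cD_L(|z|)z$ with
$\cD_L(s)=e_1\cdot\cD(se_1)e_1$. The tensor $D$ is nonnegative, even and $C^2$, and
$D(0)=0$. For $|z|\ge\frac14$ the two terms in $v$ have disjoint supports, so there
$D$ equals the positive constant matrix $2(1-\frac1d)\norm{\nabla\psi}_2^2\,\Id$.
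In particular $|\nabla^qD(z)|\le C|z|^{2-q}$ for $q\le2$. Using this bound for
$b\le n$, and the constancy of $D$ for $b>n$, we get
\begin{equation}\label{eq:Sigma}
 |\nabla^q\Sigma_b(z)|\le C\rho_b^2r^{2-q}\qquad(r/4\le|z|\le r,\ 0\le q\le2).
\end{equation}
Now $\sum_b\tau_b\rho_b^2\le\kappa\sum_b\rho_b\le C\kappa r^{-\beta}$. So the series
for $\cD$ converges in $C^2$ on this annulus, and on $[r/4,r]$
\begin{equation}\label{eq:DL}
 |\cD_L^{(q)}|\le C\kappa r^{2-\beta-q}\quad(0\le q\le2),\qquad
 \cD_L\ge c\,\tau_nA_n^2\ge c\kappa r^{2-\beta}.
\end{equation}
For the lower bound we kept only the term $b=n$.

The function $\varphi(s)=\int_s^{2s}\chi$ is smooth and supported in
$(\frac14,1)$. Define
\[
 g(z)=\kappa r^{d-\beta}\int_{|z|}^\infty\frac{\varphi(s/r)}{s^{d-1}\cD_L(s)}\dd s .
\]
The bounds on $g$ follow from \eqref{eq:DL}. Moreover
$\cD\nabla g=-\kappa r^{d-\beta}\varphi(|z|/r)\,z/|z|^d$. Since $z/|z|^d$ is
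divergence-free off the origin and $-\varphi'(s)=\chi(s)-2\chi(2s)$, taking the
divergence gives the stated identity.
\end{proof}

Put $\Gamma_b=\diver(\Sigma_b\nabla g)$. This function vanishes for $|z|\ge r$, and
by \eqref{eq:Sigma}
\begin{equation}\label{eq:Gamma}
 |\Gamma_b|+r|\nabla\Gamma_b|\le C\rho_b^2,\qquad
 \sum_{b\ge0}\tau_b\Gamma_b=\diver(\cD\nabla g).
\end{equation}

\section{The energy balance for increments}\label{sec:balance}

A pair of particles is described by $\zeta=(x,z)\in\T^d\times\R^d$, where $x$ is
the first position and $z$ is the separation. The pair moves with the
divergence-free field $(u,\delta u)$. We set
\[
 \cL=u(x,t)\cdot\nabla_x+\delta u(x,z,t)\cdot\nabla_z,
\]
and define $\cL_b$ and $\cL_{<b}$ in the same way from $u_b$ and $u_{<b}$.

\begin{lemma}\label{lem:balance}
Let $0\le t_0<t_1\le T$. Let $H$ be Lipschitz on $\T^d\times\R^d\times[t_0,t_1]$ and
zero for $|z|>4r$. Then, for every realization,
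\begin{multline*}
 \biggl|\Bigl[\int H|\delta\theta|^2\dd\zeta\Bigr]_{t_0}^{t_1}
 -\int_{t_0}^{t_1}\!\!\int(\partial_tH+\cL H)|\delta\theta|^2\dd\zeta\dd t\biggr|\\
 \le Cr^d\bigl(\norm H_\infty+r\norm{\nabla_xH}_\infty\bigr)\,
 \mu\int_{t_0}^{t_1}\norm{\nabla\theta}_2^2\dd t .
\end{multline*}
\end{lemma}

\begin{proof}
Let $f=\delta\theta$, so that $\nabla_zf=\nabla\theta(x+z)$. Subtracting
\eqref{eq:PDE} from its translate gives
\[
 \partial_tf+\cL f=\mu\Delta_xf .
\]
For fixed $z$, the function $f$ is in the energy class. By density of smooth
functions in that class,
$\frac{\mathrm d}{\mathrm dt}\int Hf^2\dd x
=\int f^2\partial_tH\dd x+2(\partial_tf,Hf)_{H^{-1},H^1}$.
We insert the equation and integrate in $z$ and $t$. For almost every $t$, the
function $Hf^2$ is in $W^{1,1}(\T^d\times\R^d)$ and has compact support. Since
$(u,\delta u)$ is bounded and divergence-free, $\int\cL(Hf^2)\dd\zeta=0$. Hence the
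expression inside the absolute value equals
\[
 -2\mu\int_{t_0}^{t_1}\!\!\int\bigl(H|\nabla_xf|^2
 +f\,\nabla_xH\cdot\nabla_xf\bigr)\dd\zeta\dd t .
\]
To conclude, use $\norm{\nabla_xf}_{L^2_x}\le2\norm{\nabla\theta}_2$ and
$\norm f_{L^2_x}\le|z|\norm{\nabla\theta}_2$.
\end{proof}

\begin{definition}[Kernels]
A \emph{kernel} is a bounded measurable function $K$ of $(\zeta,t)$ and of the
realization which vanishes for $|z|>4r$. We set
\[
 \av K=r^{-d}\,\E\int_0^T\!\!\int K\,|\delta\theta|^2\dd\zeta\dd t .
\]
\end{definition}

By the definition of $X$, every kernel satisfies
\begin{equation}\label{eq:trivial}
 |\av K|\le Cr^\beta X\sup|K| .
\end{equation}
Lemma~\ref{lem:balance} with $H=g$ on $[0,T]$, together with \eqref{eq:energy},
gives
\begin{equation}\label{eq:yaglom}
 \av{\cL g}=O\bigl(\norm{\theta_0}_2^2\bigr).
\end{equation}
This is Yaglom's bound on the flux of variance through the scale $r$. It remains
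to compare $\av{\cL g}$ with $\av{\diver(\cD\nabla g)}$.

\section{Correctors along the coarse flow}\label{sec:correctors}

\subsection{Scaled norms}
Put $r_b=\min(r,\ell_b)$, so that $\lambda_br_b=r\rho_b$. A kernel of scale $b$
varies on the length $\ell_b$ in $x$ and on the length $r_b$ in $z$. Accordingly,
for $m\in\{0,1,2\}$ and $K$ of class $C^m$ in $\zeta$, we set
\[
 \norm K_{b,m}=\max_{i+j\le m}\ \ell_b^i\,r_b^j\,\sup|\nabla_x^i\nabla_z^jK|,
\]
where the supremum is over $x$, $t$, $|z|\le4r$ and all realizations. These norms
are submultiplicative up to a constant, and they do not increase with $b$.

For $t,s\in I_{bk}$, let $\Phi_{t,s}$ be the flow of $(u_{<b},\delta u_{<b})$ from
time $t$ to time $s$. It does not depend on generation $(b,k)$. Its $z$-component
is the difference of two trajectories of $u_{<b}$, and so obeys
\eqref{eq:separation}.

\begin{lemma}\label{lem:norms}
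The following estimates hold.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\norm{\cL_bg}_{b,2}\le C\rho_b$ and, inside the intervals $I_{bk}$,
$\norm{(\partial_t+\cL_{<b})\cL_bg}_{b,1}\le C\lambda_b\rho_b$.
\item If $a\ge b$ and $m\le1$, then
$\norm{\cL_aK}_{a,m}\le C\lambda_b\,(\rho_a/\rho_b)\norm K_{b,m+1}$.
\item Let $K$ vanish for $|z|>R$, where $R\le2r$, and let $t,s\in I_{bk}$. Then
$K(\Phi_{t,s}\,\cdot\,,s)$ vanishes for $|z|>2R$, and
$\norm{K(\Phi_{t,s}\,\cdot\,,s)}_{b,m}\le C\norm K_{b,m}$ for $m\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a field $v$ satisfies $|\nabla^qv|\le\Lambda\ell_b^{1-q}$ for
$1\le q\le m+1$. We claim that
\begin{equation}\label{eq:lift}
 \ell_b^i\,r_b^j\,|\nabla_x^i\nabla_z^j\delta v|\le C\Lambda r_b
 \qquad(|z|\le4r,\ 1\le i+j\le m).
\end{equation}
If $j\ge1$, the derivative is $\nabla^{i+j}v(x+z)$, and we use $r_b\le\ell_b$. If
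$j=0$, it is bounded both by $2\norm{\nabla^iv}_\infty$ and by
$4r\norm{\nabla^{i+1}v}_\infty$. This proves the claim. The case $i=j=0$ of
\eqref{eq:lift} holds in the same way if also $|v|\le\Lambda\ell_b$; without this
assumption we still have $|\delta v|\le C\Lambda r$. Lemma~\ref{lem:fields} now
gives
\begin{gather*}
 \norm{u_b}_{b,2}\le C\lambda_b\ell_b,\qquad
 \norm{\delta u_b}_{b,2}\le C\lambda_br_b=Cr\rho_b,\\
 \norm{\delta\dot u_b}_{b,1}\le C\lambda_br\rho_b,\qquad
 \norm{\delta u_{<b}}_{b,1}\le C\lambda_br .
\end{gather*}

For (i), combine these bounds with $\norm{\nabla g}_{b,2}\le Cr^{-1}$,
$\norm{\nabla^2g}_{b,1}\le Cr^{-2}$ and the identities
\[
 \cL_bg=\delta u_b\cdot\nabla g,\qquad
 (\partial_t+\cL_{<b})\cL_bg
 =\delta\dot u_b\cdot\nabla g+\nabla^2g[\delta u_b,\delta u_{<b}].
\]

For (ii), the same bounds at scale $a$ and the monotonicity of the norms give
\[
 \norm{\cL_aK}_{a,m}\le
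 C\lambda_a\Bigl(\frac{\ell_a}{\ell_b}+\frac{r_a}{r_b}\Bigr)\norm K_{b,m+1}.
\]
Here $\ell_a/\ell_b\le r_a/r_b$, because $r_a/\ell_a=\min(r/\ell_a,1)$ is
nondecreasing in $a$. Also $\lambda_ar_a/r_b=\lambda_b\rho_a/\rho_b$.

For (iii), the statement about supports follows from \eqref{eq:separation}. In the
variables $(x/\ell_b,z/r_b)$, the norm $\norm\cdot_{b,m}$ is the usual $C^m$ norm
and $\Phi$ is the flow of $V=(u_{<b}/\ell_b,\,\delta u_{<b}/r_b)$. By
\eqref{eq:coarse} and \eqref{eq:lift}, the first and second derivatives of $V$ in
these variables are $O(\lambda_b)$ on $\{|z|\le4r\}$. A trajectory which meets the
support of $K$ stays in this region throughout $I_{bk}$. Along it,
\[
 \partial_s\nabla\Phi=\nabla V\,\nabla\Phi,\qquad
 \partial_s\nabla^2\Phi=\nabla V\,\nabla^2\Phi+\nabla^2V[\nabla\Phi,\nabla\Phi].
\]
Since $\tau_b\lambda_b\le1$, Gronwall's inequality gives
$|\nabla\Phi|+|\nabla^2\Phi|\le C$. The chain rule finishes the proof.
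\end{proof}

\subsection{The averaging formula}

\begin{definition}[Mean and corrector]
Let $K$ be a kernel which vanishes for $|z|>2r$. For $t\in I_{bk}=[t_0,t_1)$ set
\begin{align*}
 \cM_bK(\zeta,t)&=\frac1{\tau_b}\int_{t_0}^{t_1}(\E_{bk}K)(\Phi_{t,s}\zeta,s)\dd s,\\
 \cR_bK(\zeta,t)&=\int_t^{t_1}(K-\cM_bK)(\Phi_{t,s}\zeta,s)\dd s .
\end{align*}
\end{definition}

On each interval $I_{bk}$, the mean $\cM_bK$ is constant along the trajectories of
$\Phi$ and does not depend on generation $(b,k)$. In particular its contribution
to $\cR_bK$ is $-(t_1-t)\cM_bK(\zeta,t)$. By Lemma~\ref{lem:norms}(iii), both
operators at most double the radius of the support in $z$, and
\begin{equation}\label{eq:R}
 \norm{\cR_bK}_{b,m}\le C\tau_b\norm K_{b,m}\qquad(m\le2).
\end{equation}
Together with Lemma~\ref{lem:norms}(ii), this shows that each correction gains a
factor $\kappa$:
\begin{equation}\label{eq:gain}
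 \frac{\norm{\cL_a\cR_bK}_{a,m}}{\rho_a}\le C\kappa\,\frac{\norm K_{b,m+1}}{\rho_b}
 \qquad(a\ge b,\ m\le1).
\end{equation}

\begin{proposition}[Averaging formula]\label{prop:averaging}
If the kernel $K$ vanishes for $|z|>2r$ and $\norm K_{b,1}<\infty$, then
\[
 \av K=\av{\cM_bK}+\sum_{a\ge b}\av{\cL_a\cR_bK}
 +O\Bigl(\kappa\,\frac{\norm K_{b,1}}{\rho_b}\,\norm{\theta_0}_2^2\Bigr).
\]
\end{proposition}

\begin{proof}
Let $H=\cR_bK$ on $I_{bk}=[t_0,t_1)$. By its definition, $H$ extends to a Lipschitz
function on the closed interval, and
\[
 (\partial_t+\cL_{<b})H=\cM_bK-K\ \text{ a.e.},\qquad
 H(\cdot,t_1)=0,\qquad \E_{bk}H(\cdot,t_0)=0 .
\]
The last identity holds because $\E_{bk}$ commutes with composition by $\Phi$. Thus
\[
 \partial_tH+\cL H=\cM_bK-K+\sum_{a\ge b}\cL_aH,
\]
where the series converges uniformly. Apply Lemma~\ref{lem:balance} on
$[t_0,t_1]$ and take expectations. The boundary term at $t_1$ is zero. The one at
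$t_0$ has zero expectation by \eqref{eq:past}. Finally, \eqref{eq:R} and
$\max(1,r/\ell_b)=\lambda_b/\rho_b$ give
\[
 \norm H_\infty+r\norm{\nabla_xH}_\infty
 \le C\tau_b\Bigl(1+\frac r{\ell_b}\Bigr)\norm K_{b,1}
 \le C\kappa\,\frac{\norm K_{b,1}}{\rho_b}.
\]
Sum over $k$ and use \eqref{eq:energy}.
\end{proof}

\section{The flux through one scale}\label{sec:flux}

Applying the averaging formula twice produces the kernels
\[
 K_b=\cL_bg,\qquad K_{ab}=\cL_a\cR_bK_b,\qquad K_{cab}=\cL_c\cR_aK_{ab}
 \qquad(b\le a\le c).
\]
They vanish for $|z|$ larger than $r$, $2r$ and $4r$, respectively. By
Lemma~\ref{lem:norms}(i) and \eqref{eq:gain},
\begin{equation}\label{eq:three}
 \norm{K_b}_{b,2}\le C\rho_b,\qquad
 \norm{K_{ab}}_{a,1}\le C\kappa\rho_a,\qquad
 \sup|K_{cab}|\le C\kappa^2\rho_c .
\end{equation}
We first compute the means.

\begin{lemma}\label{lem:means}
We have $\cM_bK_b=0$ and $\cM_aK_{ab}=0$ for $a>b$. Moreover
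\[
 \sup|\cM_bK_{bb}-\tau_b\Gamma_b|\le C\kappa^2\rho_b .
\]
\end{lemma}

\begin{proof}
The first claim follows from $\E_{bk}u_b=0$. The second follows from
$\E_{ak}u_a=0$, because $\cR_bK_b$ involves only scales up to $b$.

For the third, let $t\in I_{bk}=[t_0,t_1)$ and $h(t)=t_1-t$. As $\cM_bK_b=0$, an
integration by parts in $s$ gives
\[
 (\cR_bK_b-hK_b)(\zeta,t)
 =\int_t^{t_1}h(s)\,\bigl[(\partial_t+\cL_{<b})K_b\bigr](\Phi_{t,s}\zeta,s)\dd s .
\]
By parts (i) and (iii) of Lemma~\ref{lem:norms}, the norm $\norm\cdot_{b,1}$ of
this kernel is at most $C\tau_b^2\lambda_b\rho_b$. Applying $\cL_b$ and using part
(ii), we obtain
\[
 K_{bb}=h\,\cL_b^2g+O(\kappa^2\rho_b).
\]
Since $(u_b,\delta u_b)$ is divergence-free,
\[
 \cL_b^2g=\diver_x\bigl[(u_b\otimes\delta u_b)\nabla g\bigr]
          +\diver_z\bigl[(\delta u_b\otimes\delta u_b)\nabla g\bigr].
\]
By Lemma~\ref{lem:average}, the $\E_{bk}$-average of the first bracket does not
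depend on $x$, and that of the second is $2\Sigma_b\nabla g$. So
$\E_{bk}\cL_b^2g=2\Gamma_b$ at all times in $I_{bk}$. If $z(s)$ denotes the
$z$-component of $\Phi_{t,s}(x,z)$, it follows that
\[
 \cM_bK_{bb}(x,z,t)=\frac2{\tau_b}\int_{t_0}^{t_1}h(s)\,\Gamma_b(z(s))\dd s
 +O(\kappa^2\rho_b).
\]
By \eqref{eq:separation} and \eqref{eq:Gamma},
$|\Gamma_b(z(s))-\Gamma_b(z)|\le C\kappa\rho_b^2$; both values vanish if $|z|>2r$.
The claim follows from $\int_{t_0}^{t_1}h=\tau_b^2/2$ and $\tau_b\rho_b\le\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flux}]
Let $\cW$ be the set of $b\ge0$ with
$|b-n|\le\frac2{\alpha\beta}\log_2\frac1\kappa$. By \eqref{eq:rho},
\begin{equation}\label{eq:window}
 \#\cW\le C|\log\kappa|,\qquad r^\beta\sum_{b\ge0}\rho_b\le C,\qquad
 r^\beta\sum_{b\notin\cW}\rho_b\le C\kappa^2 .
\end{equation}
Every error below which involves $X$ is estimated by \eqref{eq:trivial},
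\eqref{eq:three} and \eqref{eq:window}. To begin with,
\begin{equation}\label{eq:step0}
 \av{\cL g}=\sum_{b\in\cW}\av{K_b}+O(\kappa^2X).
\end{equation}
For $b\in\cW$, apply Proposition~\ref{prop:averaging} to $K_b$, whose mean is zero,
and discard the scales $a\notin\cW$:
\begin{equation}\label{eq:step1}
 \av{K_b}=\sum_{a\in\cW,\ a\ge b}\av{K_{ab}}
 +O\bigl(\kappa\norm{\theta_0}_2^2+\kappa^3X\bigr).
\end{equation}
Next apply Proposition~\ref{prop:averaging} to $K_{ab}$ at scale $a$. Since
$\sum_{c\ge a}|\av{K_{cab}}|\le C\kappa^2X$, we get
\begin{equation}\label{eq:step2}
 \av{K_{ab}}=\av{\cM_aK_{ab}}+O\bigl(\kappa^2\norm{\theta_0}_2^2+\kappa^2X\bigr).
\end{equation}
Finally, Lemma~\ref{lem:means} and the bound $\tau_b|\Gamma_b|\le C\kappa\rho_b$
from \eqref{eq:Gamma} give
\begin{equation}\label{eq:step3}
 \sum_{a,b\in\cW,\ a\ge b}\av{\cM_aK_{ab}}
 =\sum_{b\ge0}\tau_b\av{\Gamma_b}+O(\kappa^2X).
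\end{equation}
Combine \eqref{eq:step0}--\eqref{eq:step3}. We use \eqref{eq:step1} at most
$C|\log\kappa|$ times and \eqref{eq:step2} at most $C|\log\kappa|^2$ times. Since
$\kappa|\log\kappa|\le1$, the result is
\[
 \av{\cL g}=\av{\diver(\cD\nabla g)}
 +O\bigl(\norm{\theta_0}_2^2+\kappa^2|\log\kappa|^2X\bigr).
\]
The left side is bounded by \eqref{eq:yaglom}, and
$\av{\diver(\cD\nabla g)}=r^{-d}\int S\,\diver(\cD\nabla g)\dd z$.
\end{proof}

\section{Conclusion of the proof}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put
\[
 Y(r)=\int_{\R^d}S\,\omega_r\dd z,\qquad
 B=\kappa^{-1}\norm{\theta_0}_2^2+\kappa|\log\kappa|^2X .
\]
Lemma~\ref{lem:g} and Proposition~\ref{prop:flux} give
$|Y(\ell_n)-Y(\ell_{n+1})|\le CB\ell_n^\beta$ for all $n\ge1$. By
\eqref{eq:apriori}, $Y(\ell_n)\to0$ as $n\to\infty$. Summing the geometric series,
\[
 Y(\ell_n)\le CB\ell_n^\beta\qquad(n\ge1).
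\]

We pass from shell averages to pointwise values. Given $0<|z|\le\frac1{32}$, choose
$r=\ell_n$, $n\ge1$, with $r/32<|z|\le r/16$. The triangle inequality gives
$S(z)\le2S(z')+2S(z-z')$. If $\frac{11}{16}r\le|z'|\le\frac{13}{16}r$, then both
$|z'|$ and $|z-z'|$ lie in $[\frac58r,\frac78r]$, where $\omega_r\ge r^{-d}$.
Averaging over these $z'$ gives
\[
 S(z)\le CY(r)\le CB|z|^\beta .
\]
For $|z|>\frac1{32}$ the bound $S(z)\le CB|z|^\beta$ follows from
\eqref{eq:apriori}. Hence
\[
 X\le C\kappa^{-1}\norm{\theta_0}_2^2+C\kappa|\log\kappa|^2X .
\]
Choose $\kappa_0\le\kappa_*$ so that the coefficient of $X$ on the right is at most
$\frac12$ for all $\kappa\le\kappa_0$. Since $X$ is finite, we conclude that
$X\le C\kappa^{-1}\norm{\theta_0}_2^2$. As $T\ge1$, this proves \eqref{eq:besov}.

Now let $0<\gamma<\beta/2$. For $m\in\Z^d\setminus\{0\}$, scaling and rotation give
\[
 \int_{|z|\le1}\frac{|e^{2\pi im\cdot z}-1|^2}{|z|^{d+2\gamma}}\dd z
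 \ge|m|^{2\gamma}\int_{|y|\le1}\frac{|e^{2\pi iy_1}-1|^2}{|y|^d}\dd y
 =c\,|m|^{2\gamma}.
\]
Therefore, by Parseval's identity and \eqref{eq:energy},
\[
 \E\int_0^1\norm{\theta(t)}_{H^\gamma}^2\dd t
 \le\norm{\theta_0}_2^2+C\int_{|z|\le1}\frac{S(z)}{|z|^{d+2\gamma}}\dd z
 \le\norm{\theta_0}_2^2+\frac{CX}{\beta-2\gamma},
\]
which gives \eqref{eq:sobolev}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABK}
S.~Armstrong, A.~Bou-Rabee, and T.~Kuusi, \emph{Superdiffusion and anomalous
regularization in self-similar random incompressible flows}, 2026,
arXiv:2601.22142.

\bibitem{AV}
S.~Armstrong and V.~Vicol, \emph{Anomalous diffusion by fractal homogenization},
Ann. PDE \textbf{11} (2025), 2.

\bibitem{Brezis}
H.~Brezis, \emph{Functional analysis, Sobolev spaces and partial differential
equations}, Universitext, Springer, New York, 2011.

\bibitem{BSW}
J.~Burczak, L.~Sz\'ekelyhidi, Jr., and B.~Wu, \emph{Scalar anomalous dissipation
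and optimal regularity via iterated homogenization}, 2026, arXiv:2604.13912.

\bibitem{CCS}
M.~Colombo, G.~Crippa, and M.~Sorella, \emph{Anomalous dissipation and lack of
selection in the Obukhov--Corrsin theory of scalar turbulence}, Ann. PDE
\textbf{9} (2023), no.~2, 21.

\bibitem{Corrsin}
S.~Corrsin, \emph{On the spectrum of isotropic temperature fluctuations in an
isotropic turbulence}, J. Appl. Phys. \textbf{22} (1951), 469--473.

\bibitem{DL}
C.~De Lellis, \emph{An Obukhov-Corrsin-Yaglom law for a kinematic model of
turbulence}, 2026, arXiv:2611.07076.

\bibitem{DGP}
T.~D. Drivas, L.~Galeati, and U.~Pappalettera, \emph{Anomalous dissipation and
regularization in isotropic Gaussian turbulence}, 2025, arXiv:2509.10211.

\bibitem{FGV}
G.~Falkovich, K.~Gaw\c{e}dzki, and M.~Vergassola, \emph{Particles and fields in
fluid turbulence}, Rev. Mod. Phys. \textbf{73} (2001), 913--975.

\bibitem{Fannjiang}
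A.~C. Fannjiang, \emph{Convergence of passive scalars in Ornstein--Uhlenbeck flows
to Kraichnan's model}, 2002, arXiv:math-ph/0209011.

\bibitem{FM}
C.~Fefferman and S.~Mayboroda, \emph{Richardson dispersion and anomalous
dissipation for the random velocity model with controlled sweeping}, 2026,
arXiv:2611.07694.

\bibitem{GGM}
L.~Galeati, F.~Grotto, and M.~Maurelli, \emph{Anomalous regularization in
Kraichnan's passive scalar model}, Probab. Theory Related Fields \textbf{196}
(2026), 255--291.

\bibitem{HCR}
E.~Hess-Childs and K.~Rowan, \emph{Turbulent and intermittent phenomena in a
universal total anomalous dissipator}, 2025, arXiv:2508.00115.

\bibitem{JMDSE}
R.~Jimenez, S.~Mayboroda, C.~De Lellis, D.~N. Spergel, and M.~Engelstein,
\emph{Eddies that ride the flow: a model of turbulence with Richardson dispersion
and anomalous dissipation}, 2026, arXiv:2611.07121.

\bibitem{Kraichnan}
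R.~H. Kraichnan, \emph{Small-scale structure of a scalar field convected by
turbulence}, Phys. Fluids \textbf{11} (1968), 945--953.

\bibitem{Kushner}
H.~J. Kushner, \emph{Approximation and weak convergence methods for random
processes, with applications to stochastic systems theory}, MIT Press, Cambridge,
MA, 1984.

\bibitem{LP}
E.~Luongo and U.~Pappalettera, \emph{Transport by rough Ornstein--Uhlenbeck flows:
well-posedness and turbulent properties}, 2026, arXiv:2612.40727.

\bibitem{Obukhov}
A.~M. Obukhov, \emph{The structure of the temperature field in a turbulent flow},
Izv. Akad. Nauk SSSR Ser. Geogr. Geofiz. \textbf{13} (1949), 58--69.

\bibitem{PSV}
G.~C. Papanicolaou, D.~W. Stroock, and S.~R.~S. Varadhan, \emph{Martingale approach
to some limit theorems}, Papers from the Duke Turbulence Conference (1976), Duke
Univ. Math. Ser. III, Durham, NC, 1977.

\bibitem{Rowan}
K.~Rowan, \emph{The Obukhov--Corrsin spectrum of passive scalar turbulence through
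anomalous regularization}, 2025, arXiv:2512.02853.

\bibitem{Yaglom}
A.~M. Yaglom, \emph{On the local structure of a temperature field in a turbulent
flow}, Dokl. Akad. Nauk SSSR \textbf{69} (1949), 743--746.

\end{thebibliography}
\end{document}
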